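\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gh}{gh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
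\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp comparison of quasi-$F$-heights]{A sharp comparison of the quasi-$F^\infty$-split height and the quasi-$F$-regular height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we settle a question of Takamatsu and Yoshikawa on the quasi-$F^\infty$-split height $\sht^\infty$ and the quasi-$F$-regular height $\sht^{\reg}$.
First, we prove that every non-$F$-pure isolated $\Q$-Gorenstein singularity satisfies $\sht^\infty\le\sht^{\reg}\le 2\sht^\infty-1$, and that the two heights agree if the residue field is perfect and $p^2$ does not divide the index.
Both statements follow from an inequality that also holds for non-isolated singularities.
Second, we show that over every imperfect $F$-finite field, every pair of heights in this range is attained by an isolated hypersurface singularity.
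\end{abstract}

\maketitle

\section{Introduction}

Yobuko \cite{Yob19} used Witt vectors to measure the failure of $F$-splitting by a height.
Tanaka, Witaszek and Yobuko \cite{TWY24} extended this construction to iterates of Frobenius and to strong $F$-regularity.
This gives the two invariants that we compare here.
We begin with their definitions.

\begin{definition}[cf.~{\cite[Lemma~3.10]{TWY24}, \cite[Definition~1.1]{TY26}}]\label{def:heights}
Let $(R,\m)$ be an $F$-finite Noetherian local ring of characteristic $p>0$ and dimension $d$.
We call $R$ \emph{$\Q$-Gorenstein} if it is normal with a $\Q$-Cartier canonical divisor $K$, or if it is reduced and Gorenstein, in which case we take $K=0$.
The \emph{index} of $R$ is the least $r\ge1$ such that $rK$ is Cartier.
Let $W_nR(D)$ be the module of Witt vectors $(a_0,\dots,a_{n-1})$ with $a_j\in R(p^jD)$, and let $R^\circ$ be the set of non-zero divisors.
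For $n,e\ge1$ and $c\in R^\circ$, form the pushout
\[
\begin{tikzcd}[column sep=large]
W_nR(K) \arrow[r,"{[c]F^e}"] \arrow[d,"\Res"'] & F^e_*W_nR(p^eK) \arrow[d]\\
R(K) \arrow[r,"{\Phi^{e,c}_n}"] & Q^{e,c}_n.
\end{tikzcd}
\]
\begin{itemize}
\item $R$ is \emph{$n$-quasi-$F^e$-split} if $H^d_\m(\Phi^{e,1}_n)$ is injective.
The least such $n$ is $\sht^e(R)$, and $\sht^\infty(R):=\sup_e\sht^e(R)$.
\item $R$ is \emph{$n$-quasi-$F$-regular} if for each $c\in R^\circ$ the map $H^d_\m(\Phi^{e,c}_n)$ is injective for some $e$.
The least such $n$ is $\sht^{\reg}(R)$.
\end{itemize}
A height is $\infty$ if there is no such $n$, and $R$ is \emph{quasi-$F$-regular} if $\sht^{\reg}(R)<\infty$.
\end{definition}

One always has $\sht^\infty(R)\le\sht^{\reg}(R)$.
Moreover, $\sht^\infty(R)=1$ means that $R$ is $F$-pure, and $\sht^{\reg}(R)=1$ means that $R$ is strongly $F$-regular.
The cone over an ordinary elliptic curve has $\sht^\infty=1$ and $\sht^{\reg}=\infty$.
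Takamatsu and Yoshikawa asked whether $F$-purity is the only cause of such a gap.

\begin{question}[{\cite[Question~1.2]{TY26}}]\label{question}
Let $R$ be an $F$-finite Gorenstein isolated singularity that is not $F$-pure.
\begin{enumerate}
\item Does $\sht^\infty(R)<\infty$ imply that $R$ is quasi-$F$-regular?
\item Is $\sht^\infty(R)$ equal to $\sht^{\reg}(R)$?
\end{enumerate}
\end{question}

They proved the equality for rational double points over a perfect field, by computing both sides \cite[Theorem~A]{TY26}.
They also proved it for normal graded Gorenstein rings with $F$-rational punctured spectrum \cite[Theorem~B]{TY26}.
Related results for graded rings and Fano varieties are \cite[Corollary~4.19]{TWY24} and \cite[Theorem~G]{KTTWYY}.

Our first result answers Question~\ref{question}~(1) affirmatively.
It answers (2) affirmatively when the residue field is perfect.

\begin{theoremA}[Theorem~\ref{thm:isolated}]\label{intro:isolated}
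Let $(R,\m,k)$ be a $\Q$-Gorenstein local ring that is not $F$-pure.
Assume that $\Spec(R)\setminus\{\m\}$ is strongly $F$-regular.
Then
\[
\sht^\infty(R)\le\sht^{\reg}(R)\le2\sht^\infty(R)-1.
\]
Moreover, $\sht^\infty(R)=\sht^{\reg}(R)$ in each of the following cases.
\begin{enumerate}
\item The field $k$ is perfect and $p^2$ does not divide the index of $R$.
\item $R=S_{S_+}$ for a Noetherian normal $\Z_{\ge0}$-graded ring $S$ with $S_0=k$.
\end{enumerate}
\end{theoremA}

Case (1) contains the equality for rational double points, and case (2) contains \cite[Theorem~B]{TY26}.
We do not assume that $R$ is Cohen--Macaulay.
The only rings in Question~\ref{question} that are not reduced are Artinian.
All their heights are infinite, because $F[\eta]=0$ for a socle element $\eta$.

Our second result shows that the answer to Question~\ref{question}~(2) is negative over every imperfect field, and that the inequalities above are the only constraint there.

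\begin{theoremA}[Theorem~\ref{thm:examples}]\label{intro:examples}
Let $k$ be an $F$-finite field of characteristic $p>0$, and let $a,b$ be integers with $2\le a\le b\le2a-1$.
There is a normal Cohen--Macaulay $\Q$-Gorenstein isolated singularity $R$ of index $p^a$, with residue field $k$, such that
\[
\sht^e(R)=a\quad(e\ge1),\qquad\sht^{\reg}(R)=b.
\]
If $k$ is imperfect or $a=b$, then there is also a normal isolated hypersurface singularity with residue field $k$ and with these heights.
\end{theoremA}

Thus the finite pairs $(\sht^\infty,\sht^{\reg})$ that occur in Question~\ref{question} with residue field $k$ are exactly
\[
\begin{cases}
(a,a)\text{ with }a\ge2 & \text{if $k$ is perfect},\\
(a,b)\text{ with }2\le a\le b\le2a-1 & \text{if $k$ is imperfect}.
\end{cases}
\]
Taking $(a,b)=(2,3)$ shows that index $p^2$ cannot be allowed in Theorem~\ref{intro:isolated}~(1).
Over an imperfect field of characteristic $2$, the equality already fails for a rational double point of type $E_8$; see Example~\ref{ex:E8}.

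Theorem~\ref{intro:isolated} fails if the hypothesis on the punctured spectrum is simply deleted (Remark~\ref{rmk:nonisolated}).
We deduce it from the following statement, which has no such hypothesis.

\begin{theoremA}[Theorem~\ref{thm:general}]\label{intro:general}
Let $(R,\m,k)$ be a $\Q$-Gorenstein local ring of index $r$.
Put $\nu:=\max\{1,\ord_pr\}$ if $k$ is perfect, and $\nu:=\infty$ otherwise.
\begin{enumerate}
\item If $R$ is not $F$-pure, then
\[
\sht^{\reg}(R)\le\sup_{\p\ne\m}\sht^{\reg}(R_\p)+\sht^\infty(R)+\min\{\sht^\infty(R),\nu\}-2.
\]
\item If $\sht^\infty(R)<\infty$, then $R$ is $F$-pure at every generic point of its non-quasi-$F$-regular locus.
\end{enumerate}
\end{theoremA}

For normal $\Q$-Gorenstein $R$, Sato, Takagi and Yoshikawa showed that finiteness of every $\sht^e(R)$ implies that $R$ is log canonical \cite[Theorem~A]{STY26}.
By Theorem~\ref{intro:isolated} and \cite[Theorem~A]{KTTWYY}, a bound independent of $e$ forces a normal isolated $\Q$-Gorenstein singularity to be $F$-pure or klt.

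The proofs use the tight closure in Witt local cohomology introduced in \cite{KTTWYY}.
We show that if $\sht^\infty(R)$ is finite, then only socle elements lift to this tight closure in large length.
If $R$ is not $F$-pure, Frobenius kills these elements, so each application of $F$ produces a factor $V$.
Over a perfect field we combine this with the Fitting argument of Hartshorne and Speiser \cite{HS77}.
The examples are computed with ghost components, in the manner of Stienstra's computation of formal groups \cite{Sti87}; compare also the Fedder-type criterion of \cite{Yos25}.

\section{Quasi-$F^\infty$-split and quasi-$F$-regular heights for $\Q$-Gorenstein rings}

In this section, we prove Theorems~\ref{intro:isolated} and~\ref{intro:general}.

\subsection{Criteria in terms of tight closure}
The material in this subsection is essentially contained in \cite{KTTWYY}.
We give proofs in the form that we need.

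\begin{convention}
Let $(R,\m,k)$ be a $\Q$-Gorenstein local ring of dimension $d$ and index $r$.
For $i\ge0$ and $n\ge1$, put
\[
H^i_n:=H^d_\m(W_nR(p^iK)),\qquad H^i_0:=0.
\]
These are Artinian $W_nR$-modules, and $E:=H^0_1$ is the injective hull of $k$.
We write $\alpha|_l\in H^i_l$ for the restriction of $\alpha\in H^i_n$ to length $l\le n$, and $\Res\alpha:=\alpha|_1$.
There are maps
\[
F\colon H^i_n\to H^{i+1}_n,\qquad V\colon H^{i+1}_{n-1}\to H^i_n,\qquad [g]\colon H^i_n\to H^j_n,
\]
where $g\in R((p^j-p^i)K)$.
They satisfy $FV=VF$, $F[g]=[g^p]F$ and $[g]V=V[g^p]$, and we have an exact sequence
\begin{equation}\label{eq:exact}
H^{d-1}_\m(R(p^iK))\to F_*H^{i+1}_{n-1}\xrightarrow{V}H^i_n\xrightarrow{\Res}H^i_1\to0.
\end{equation}
Define
\[
T^i_n:=\{\alpha\in H^i_n\mid\text{there is $c\in R^\circ$ with $[c]F^e\alpha=0$ for all $e\gg0$}\}
\]
and $J^i_n:=\Res(T^i_n)$.
The submodules $T^i_n$ are preserved by $F$, $V$, $[g]$ and restriction.
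\end{convention}

Since $H^d_\m$ is right exact, we have
\begin{equation}\label{eq:kernel}
\Ker H^d_\m(\Phi^{e,c}_n)=\Res\bigl(\Ker([c]F^e\colon H^0_n\to H^e_n)\bigr).
\end{equation}
In particular, $\sht^\infty(R)\le h$ if and only if
\begin{equation}\label{eq:split}
\Res\alpha=0\quad\text{for every $\alpha\in H^0_h$ that is killed by a power of $F$.}
\end{equation}
Local duality identifies $H^i_1$ with $\Hom_R(R((1-p^i)K),E)$. Hence
\begin{equation}\label{eq:dual}
\text{for $0\ne\xi\in H^i_1$ there is $g\in R((1-p^i)K)$ with $g\xi\ne0$ in $E$.}
\end{equation}

The natural map $F^e_*R\otimes_RR(p^iK)\to F^e_*R(p^{i+e}K)$ is an isomorphism in codimension one, so it induces an isomorphism on $H^d_\m$.
Therefore $T^i_1$ is the usual tight closure of zero in $H^i_1$.
By a \emph{test element} we mean an element of $R^\circ$ that kills the tight closure of zero in every module over every localization of $R$.
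If $c\in R^\circ$ and $R_c$ is regular, then a power of $c$ is a test element \cite[Theorem~3.4 and its proof]{HH89}.

\begin{lemma}\label{lem:tight}
Let $t$ be a test element.
\begin{enumerate}
\item If $\alpha\in T^i_n$ and $\Res\alpha=0$, then $\alpha\in VT^{i+1}_{n-1}$.
\item We have $[t^2]T^i_n=0$.
\item For $c\in t^4R^\circ$, the kernels of $[c]F^e$ on $H^0_n$ decrease with $e$, and they equal $T^0_n$ for $e\gg0$.
\item $R$ is $n$-quasi-$F$-regular if and only if $J^0_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The modules $R(jK)$ fall into finitely many isomorphism classes.
By local duality, there is thus $c_1\in R^\circ$ killing every $H^{d-1}_\m(R(jK))$.
Write $\alpha=V\beta$.
If $[c]F^e\alpha=0$, then $V([c^p]F^e\beta)=0$, so $[c_1^pc^p]F^e\beta=0$ by \eqref{eq:exact}.
Hence $\beta\in T^{i+1}_{n-1}$.

(2) Let $\alpha\in T^i_n$.
Since $tT^i_1=0$, part (1) gives $[t]\alpha=V\beta$ with $\beta\in T^{i+1}_{n-1}$.
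By induction on $n$, we get $[t^2]\alpha=V([t^p]\beta)=0$.

(3) Write $c=t^4c'$ and suppose that $[c]F^{e+1}\alpha=0$.
As $2p\ge4$, the element $[t^2c']F^e\alpha$ is killed by $F$, so it lies in $T^e_n$.
By (2), we obtain $[c]F^e\alpha=0$.
Thus the kernels decrease, and they stabilize because $H^0_n$ is Artinian.
Their intersection lies in $T^0_n$ by definition, and contains $T^0_n$ by (2).

(4) This follows from (3) and \eqref{eq:kernel}, since $\Ker([c]F^e)\subseteq\Ker([t^4c]F^e)$ for every $c\in R^\circ$.
\end{proof}

\begin{lemma}\label{lem:local}
For every prime $\p$, we have $\sht^\infty(R_\p)\le\sht^\infty(R)$.
Moreover, there are ideals $I_n\subseteq R$ such that $J^0_n=(0:_EI_n)$, and such that $R_\p$ is $n$-quasi-$F$-regular if and only if $I_n\not\subseteq\p$.
\end{lemma}

\begin{proof}
The Noetherian ring $W_nR$ has a dualizing complex \cite{KTTWYY}; let $W_n\omega$ be its canonical module.
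Let $I^{e,c}_n$ be the image of
\[
\Hom_{W_nR}(Q^{e,c}_n,W_n\omega)\to\Hom_{W_nR}(R(K),W_n\omega)\simeq R.
\]
This ideal commutes with localization, and $\Ker H^d_\m(\Phi^{e,c}_n)=(0:_EI^{e,c}_n)$ by local duality.
Taking $c=1$ gives the first assertion.
For the second, put $I_n:=\sum_eI^{e,t^4}_n$ for a test element $t$, and apply Lemma~\ref{lem:tight}~(3) and (4) to $R$ and to $R_\p$.
\end{proof}

\subsection{Comparison of the two heights}
The next lemma is the main step.

\begin{lemma}\label{lem:socle}
Assume that $d\ge1$ and that $h:=\sht^\infty(R)$ and $m:=\sup_{\p\ne\m}\sht^{\reg}(R_\p)$ are finite.
\begin{enumerate}
\item There is $N\ge1$ such that $\m^NJ^i_n=0$ for all $i\ge0$ and $n\ge m$.
\item If $l\ge1$, $n\ge m+l-1$ and $\alpha\in T^i_n$, then $[x^{lN}]\alpha|_l=0$ for all $x\in\m$.
\item If $n\ge m+h-1$ and $J^i_n\ne0$, then $(p^i-1)K$ is Cartier and $\m J^i_n=0$.
\item If $n\ge m+h-1$ and $R$ is not $F$-pure, then $FT^i_n\subseteq VT^{i+2}_{n-1}$.
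\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:local}, the ideal $I_m$ contains some $\m^N$, so $\m^NJ^0_m=0$.
For $g\in R((1-p^i)K)$ and $n\ge m$, we have $gJ^i_n\subseteq J^0_n\subseteq J^0_m$.
Now apply \eqref{eq:dual}.

(2) By (1) and Lemma~\ref{lem:tight}~(1), we have $[x^N]T^i_n\subseteq VT^{i+1}_{n-1}$ whenever $n\ge m$.
Applying this $l$ times and using $[x]V=V[x^p]$, we obtain $[x^{lN}]\alpha\in V^lT^{i+l}_{n-l}$.

(3) Let $\alpha\in T^i_n$ and $\xi:=\Res\alpha$, and put $D:=(1-p^i)K$.
We claim that $g\xi=0$ for every $g\in R(D)$ with $R(D)\ne gR$.

Let $\varphi$ generate $R(rD)$, and write $g^r=x\varphi$ with $x\in R$.
If $x$ were a unit, then $g$ would generate $R(D)$; hence $x\in\m$.
For $p^e\ge rhN$, we can therefore write $g^{p^e}=x^{hN}g'$ with $g'\in R(p^eD)$.
Applying (2) to $F^e\alpha$, we find
\[
F^e([g]\alpha|_h)=[g']\,[x^{hN}](F^e\alpha)|_h=0.
\]
Since $[g]\alpha|_h\in H^0_h$, the claim follows from \eqref{eq:split}.

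Suppose that $\xi\ne0$.
By \eqref{eq:dual} and the claim, $R(D)$ has a generator $g$, so $D$ is Cartier.
The claim applied to $xg$ with $x\in\m$ gives $xg\xi=0$.
Thus $\m\xi=0$.

(4) Let $0\ne\xi\in J^i_n$, and let $g$ be a generator as above.
Then $g\xi$ lies in the socle of $E$.
As $R$ is not $F$-pure, the kernel of $F\colon E\to H^1_1$ is a non-zero submodule, so it contains the socle.
Hence $g^pF\xi=0$.
Multiplication by $g^p$ is an isomorphism $H^{i+1}_1\to H^1_1$, so $F\xi=0$.
We conclude by Lemma~\ref{lem:tight}~(1).
\end{proof}

\begin{theorem}[Theorem~\ref{intro:general}]\label{thm:general}
Put $h:=\sht^\infty(R)$ and $m:=\sup_{\p\ne\m}\sht^{\reg}(R_\p)$.
Put $\nu:=\max\{1,\ord_pr\}$ if $k$ is perfect, and $\nu:=\infty$ otherwise.
\begin{enumerate}
\item If $R$ is not $F$-pure, then $\sht^{\reg}(R)\le m+h+\min\{h,\nu\}-2$.
\item If $h<\infty$, then $R$ is $F$-pure at every generic point of its non-quasi-$F$-regular locus.
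\end{enumerate}
\end{theorem}

\begin{proof}
(1) As $R$ is reduced and not $F$-pure, we have $d\ge1$.
We may assume that $h$ and $m$ are finite.
Put $l:=\min\{h,\nu\}$ and $n:=m+h+l-2$, and let $\alpha\in T^0_n$.
By Lemma~\ref{lem:tight}~(4), it suffices to show that $\Res\alpha=0$.
Applying Lemma~\ref{lem:socle}~(4) in the lengths $n,n-1,\dots,m+h-1$, we obtain
\begin{equation}\label{eq:FV}
F^l\alpha=V^l\beta\qquad\text{for some }\beta\in T^{2l}_{m+h-2}.
\end{equation}
If $l=h$, then $F^h(\alpha|_h)=0$, and \eqref{eq:split} gives $\Res\alpha=0$.

Suppose that $l=\nu<h$, so that $k$ is perfect.
Choose $s\ge\nu$ such that $r$ divides $p^\nu(p^s-1)$, and a generator $\psi$ of $R((p^\nu-p^{\nu+s})K)$.
Let $L$ be the image of $T^\nu_{m+h-2}$ in $H^\nu_{h-\nu}$.
It is stable under $\theta:=[\psi]F^s$.
Since $m+h-2\ge m+(h-\nu)-1$, Lemma~\ref{lem:socle}~(2) shows that the Artinian module $L$ has finite length.
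The coefficient field $k\subseteq\widehat R$ makes $L$ a $W(k)$-module of finite length, and $\theta$ is semilinear for the automorphism $F^s$ of $W(k)$.
Hence the $\theta^jL$ are $W(k)$-submodules, and $\theta^jL=\theta^{j+1}L$ for some $j$.

Put $\beta_0:=F^{s-\nu}\beta|_{h-\nu}$.
Then $F^s(\alpha|_h)=V^\nu\beta_0$ by \eqref{eq:FV}, and $[\psi]\beta_0\in L$.
Choose $\beta'\in L$ with $\theta^{j+1}\beta'=\theta^j[\psi]\beta_0$.
We have $\theta^j[\psi]=[\psi^{1+p^s+\dots+p^{js}}]F^{js}$, and the first factor is an isomorphism.
Thus $F^{js}(\beta_0-F^s\beta')=0$, and
\[
F^{js+s}(\alpha|_h-V^\nu\beta')=V^\nu F^{js}(\beta_0-F^s\beta')=0.
\]
Since $\nu\ge1$, condition \eqref{eq:split} gives $\Res\alpha=\Res(\alpha|_h-V^\nu\beta')=0$.

(2) The closed sets defined by the ideals $I_n$ of Lemma~\ref{lem:local} decrease with $n$.
Hence the non-quasi-$F$-regular locus is defined by one of them, say $I_{n_0}$.
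Let $\p$ be a generic point of this locus.
Then $\sht^\infty(R_\p)\le h$, and the punctured spectrum of $R_\p$ is $n_0$-quasi-$F$-regular.
As $\sht^{\reg}(R_\p)=\infty$, part (1) shows that $R_\p$ is $F$-pure.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:isolated}]\label{thm:isolated}
Assume that $R$ is not $F$-pure and that $\Spec(R)\setminus\{\m\}$ is strongly $F$-regular.
Then $\sht^\infty(R)\le\sht^{\reg}(R)\le2\sht^\infty(R)-1$.
The two heights agree if $k$ is perfect and $p^2\nmid r$, or if $R=S_{S_+}$ for a Noetherian normal $\Z_{\ge0}$-graded ring $S$ with $S_0=k$.
\end{theorem}

\begin{proof}
The first inequality holds because $T^0_n$ contains the kernel of every $F^e$.
Apart from the graded case, the rest is Theorem~\ref{thm:general}~(1) with $m=1$.

In the graded case, choose $K$ so that the $S(jK)$ are homogeneous fractional ideals.
Let $\varphi$ be a homogeneous generator of $S(rK)$, and subtract $(j/r)\deg\varphi$ from all degrees in $S(jK)$.
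Then $S(jK)$ vanishes in negative degrees, since the $r$-th powers of its elements lie in $\varphi^jS$.
The graded modules $H^i_1$ fall into finitely many isomorphism classes, and $F$ multiplies degrees by $p$.
Let $a_0$ be the degree of the socle of $E$.
By \eqref{eq:dual}, every $H^i_1$ vanishes in degrees greater than $a_0$.

Suppose that $a_0<0$; here we use a degree argument as in \cite[Section~3]{TY26}.
By Lemma~\ref{lem:local} and \eqref{eq:dual}, one power of $\m$ kills every $T^i_1$.
So the degrees occurring in the $T^i_1$ are bounded below independently of $i$, and there is $e$ with $F^eT^i_1=0$ for all $i$.
Lemma~\ref{lem:tight}~(1) then gives $F^{en}T^0_n=0$ for all $n$.
The equality follows from \eqref{eq:split}.

Suppose that $a_0\ge0$, and use the \v Cech complexes of a homogeneous system of parameters.
For $\delta>a_0$, the Witt vectors whose $j$-th entry is homogeneous of degree $p^j\delta$ for all $j$ form a subcomplex of the \v Cech complex of $W_nS(p^eK)$.
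It is filtered by the degree $p^j\delta$ parts of the \v Cech complexes of the $S(p^{e+j}K)$, so its top cohomology vanishes.
Let $y$ be a homogeneous cocycle representing a socle generator of $E$, and let $0\ne c\in S_+$ be homogeneous.
Taking $\delta=p^ea_0+\deg c$, we see that $[c]F^e[y]=0$ in $H^e_n$ for all $e$ and $n$.
Thus $J^0_n\ne0$ for all $n$, and $\sht^{\reg}(R)=\infty$.
The second inequality gives $\sht^\infty(R)=\infty$.
\end{proof}

\section{On Question~\ref{question} for imperfect residue fields and for $p$-power index}

In this section, we prove Theorem~\ref{intro:examples}.

\subsection{Witt local cohomology of hypersurfaces}
We first describe coordinates in which Frobenius can be computed.

\begin{convention}
Let $k$ be an $F$-finite field with Cohen ring $C$, and let $A$ denote either $C$ or $k$.
Put $S_A:=A[X_1,\dots,X_N]$ and $P:=X_1\cdots X_N$.
The module $\E_A:=H^N_{(X)}(S_A)$ is free over $A$ with basis $X^{-v}$, $v\in\Z_{>0}^N$.
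A Laurent monomial with some non-negative exponent is zero in $\E_A$.
Fix $f\in(X)S_C$ with non-zero image in $S_k$, again denoted by $f$.
\end{convention}

Let $M_n(A)$ be the top cohomology of the \v Cech complex with terms $W_n(fS_A[X_I^{-1}])$, where $X_I:=\prod_{j\in I}X_j$.
By induction on $n$, this complex has no other cohomology, and there is an exact sequence
\[
0\to M_{n-1}(A)\xrightarrow{V}M_n(A)\to M_1(A)\to0.
\]
Division by $f$ identifies $M_1(A)$ with $\E_A$.
Hence every $\zeta\in M_n(A)$ has a unique finite \emph{expansion}
\[
\zeta=\sum_{i=0}^{n-1}\sum_{v\in\Z^N_{>0}}V^i[c_{i,v}fX^{-v}],\qquad c_{i,v}\in A.
\]
We also write $c_i(\zeta;X^v):=c_{i,v}$.
The reduction $M_n(C)\to M_n(k)$ is surjective and reduces these coefficients modulo $p$.
It carries the Witt Frobenius $F\colon M_{n+1}(C)\to M_n(C)$ to restriction followed by $F\colon M_n(k)\to M_n(k)$.

For $0\le i<n$, the $i$-th ghost component divided by $f$ defines an additive map
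\begin{equation}\label{eq:ghost}
\gh_i\colon M_n(C)\to\E_C,\qquad
\gh_i(\zeta)=\sum_{j\le i}\sum_vp^jc_{j,v}^{p^{i-j}}f^{p^{i-j}-1}X^{-p^{i-j}v}.
\end{equation}
We have $\gh_iF=\gh_{i+1}$ and $\gh_{i+1}V=p\gh_i$.
An element of $M_n(C)$ is determined by its ghost components, since $\E_C$ is torsion-free.
Moreover, $\gh_{n-1}$ induces a map $\overline{\gh}\colon M_n(k)\to\E_C/p^n$, because \eqref{eq:ghost} for $i=n-1$ depends modulo $p^n$ only on the $c_{j,v}$ modulo $p$.

The same description, with $f$ replaced by $1$, applies to $H^N_{(X)}(W_nS_k)$.
Put $B:=(S_k/f)_{(X)}$.
The connecting homomorphism gives an identification
\begin{equation}\label{eq:rho}
H^{N-1}_{(X)}(W_nB)=\Ker\bigl(\rho\colon M_n(k)\to H^N_{(X)}(W_nS_k)\bigr),
\end{equation}
compatible with $F$, $V$, restriction and multiplication by Teichm\"uller lifts.
For $n=1$, the socle is spanned by $\eta:=f/P$.

\subsection{Construction of the examples}
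For $h\ge2$, put $D_h:=(p-1)p^{h-1}$ and $s:=h(p-1)$.
Let $n_1\le\dots\le n_s$ be the list in which $1$ occurs $p$ times, $p^j$ occurs $p-1$ times for $1\le j\le h-2$, and $p^{h-1}$ occurs $p-2$ times.
Then $\sum_jn_j=D_h$.
Define
\[
G_h(c;z_1,\dots,z_s):=cz_1^{D_h}+\sum_{j=2}^sz_j^{D_h/n_j},\qquad
\Gamma_{h,l}:=\frac{(lD_h)!}{\prod_j(ln_j)!}.
\]

\begin{lemma}\label{lem:constant}
Let $M\ge0$.
The Laurent polynomial $(G_h/(z_1\cdots z_s))^M$ has a term in which no $z_j$ has positive exponent only if $M=lD_h$ for an integer $l$.
In that case the only such term is $\Gamma_{h,l}c^l$.
Moreover, $\ord_p\Gamma_{h,1}=h-1$, and $\ord_p\Gamma_{h,l}\ge2h-2$ if $l>1$ is not a power of $p$.
\end{lemma}

\begin{proof}
If such a term uses the $j$-th summand of $G_h$ exactly $M_j$ times, then $M_j\le Mn_j/D_h$.
Summing over $j$ forces equality.
As $n_1=1$, the number $l:=M/D_h=M_1$ is an integer, and the first two assertions follow.

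Let $\sigma$ denote the sum of the digits in base $p$.
Each $n_j$ is a power of $p$, so Legendre's formula gives
\[
\ord_p\Gamma_{h,l}=\frac{s\,\sigma(l)-\sigma((p-1)l)}{p-1}\ge(h-1)\sigma(l),
\]
with equality for $l=1$.
\end{proof}

Fix $2\le a\le b\le2a-1$ and $\lambda\in C^\times$.
Let
\[
x,\quad Y,\quad U,\quad Z_1,\dots,Z_{a(p-1)},\quad Z'_1,\dots,Z'_{b(p-1)}
\]
be squarefree monomials in pairwise disjoint sets of variables, and let $X_1,\dots,X_N$ be all these variables.
We take
\[
\deg x=1,\qquad\deg Y=p+1,\qquad\deg Z_1=\deg Z'_1=p^b-p,
\]
and all the others of degree $p^b$.
Put
\[
Z:=\prod_jZ_j,\qquad Z':=\prod_jZ'_j,\qquad\mu:=x^pYUZZ'=x^{p-1}P,
\]
and
\[
\phi:=\frac{G_a(\lambda;Z_1,Z_2,\dots)}{x^pZ},\qquad
\phi':=\frac{G_b(U;Z'_1,Z'_2,\dots)}{x^pUZ'}.
\]
Then $f_0:=\mu(1+\phi+\phi')$ is a polynomial.
Choose $L\equiv1\pmod{p^a}$ with $L>\deg f_0$; in particular $L>p^b$.
We set
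\[
f:=f_0+X_1^L+\dots+X_N^L,\qquad\alpha:=[f/P],\qquad\gamma:=[f/\mu],\qquad\delta:=\mu U^{D_b-1}.
\]
We regard $\alpha$ and $\gamma$ as elements of $M_n(A)$ for any $n$.

\begin{lemma}\label{lem:ghosts}
The following hold in $\E_C$.
\begin{enumerate}
\item $\gh_i(\gamma)=\mu^{-1}$ for $0\le i\le a-1$, and $\gh_i(\alpha)=0$ for $1\le i\le a-1$.
\item $\gh_i(\alpha)\in C\mu^{-1}+p^{b-1}\E_C$ for $a\le i\le b-1$.
\item If $b>a$, the coefficient of $\mu^{-1}$ in $\gh_a(\alpha)$ is $p^{a-1}\varepsilon\lambda$ for an integer $\varepsilon$ prime to $p$.
\item The coefficient of $\delta^{-1}$ in $\gh_b(\alpha)$ has $p$-adic order $b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the stated ranges, all exponents of the denominators $\mu^{p^i}$ and $P^{p^i}$ are at most $p^b$.
So the terms $X_j^L$ do not contribute, and
\[
\gh_i(\gamma)=\mu^{-1}(1+\phi+\phi')^{p^i-1},\qquad
\gh_i(\alpha)=\mu^{-1}x^{(p-1)p^i}(1+\phi+\phi')^{p^i-1}.
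\]
A term of $\phi^M\phi'^{M'}$ contributes only if no $Z_j$ and no $Z'_j$ has positive exponent in it.
By Lemma~\ref{lem:constant}, this requires $M=lD_a$ and $M'=l'D_b$, and the term is
\[
\Gamma_{a,l}\Gamma_{b,l'}\,\lambda^l\,x^{-(p-1)(lp^a+l'p^b)}\,U^{-l'(D_b-1)}.
\]
Since $M+M'<p^i$, we have $l'=0$ if $i\le b-1$, and also $l=0$ if $i\le a-1$.
This proves the assertion on $\gamma$.
It also shows that, for $1\le i\le b-1$,
\[
\gh_i(\alpha)=\mu^{-1}\sum_{0\le lD_a<p^i}\binom{p^i-1}{lD_a}\Gamma_{a,l}\,\lambda^l\,x^{(p-1)(p^i-lp^a)}.
\]
If $lp^a<p^i$, the summand is divisible by $x^p$ and contributes zero.
If $lp^a=p^i$, it contributes a multiple of $\mu^{-1}$.
If $lp^a>p^i$, then $i\ge a$ and $p^{i-a}<l<p^{i-a+1}$, so $\ord_p\Gamma_{a,l}\ge2a-2\ge b-1$.
The binomial coefficients $\binom{p^i-1}{M}$ with $0\le M<p^i$ are prime to $p$.
This proves (1)--(3).

For (4), the exponent of $U$ forces $l'=1$, and then the exponent of $x$ forces $l=0$.
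So the coefficient is $\binom{p^b-1}{D_b}\Gamma_{b,1}$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $1\le i\le b-1$ and $j\ge0$.
Let $\Pi$ be a product of $p^i$ terms of $f$, at least one of which is $\mu$.
Suppose that all exponents of $U^j\Pi$ are divisible by $p^i$.
Then $p^i$ divides $j$.
If moreover $i\le a-1$, then every factor of $\Pi$ is $\mu$.
\end{lemma}

\begin{proof}
The monomial $Z'_1$ involves at least $p^{b-1}$ variables.
So it involves a variable $X_l$ such that the term $X_l^L$ is not among the factors of $\Pi$.
The exponent of $X_l$ is $1$ in $\mu$ and in the terms of $\mu\phi$.
It is divisible by $p^{b-1}$ in all other factors.
Hence the number of factors taken from $\mu+\mu\phi$ is a positive multiple of $p^i$, so all factors are of this kind.
The exponent of $U$ in $U^j\Pi$ is then $j+p^i$, and $p^i\mid j$.

A variable of $Z_1$ has exponent $1$ in $\mu$, and exponent divisible by $p^{a-1}$ in the terms of $\mu\phi$.
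If $i\le a-1$, the same count shows that all factors equal $\mu$.
\end{proof}

For $\zeta\in M_n(A)$ and a new variable $y$, define
\[
\Lambda(\zeta):=\sum_{i<n}\sum_{j\ge0}V^i[c_i(\zeta;\mu U^j)\,y^j]\in W_n(A[y]),\qquad
\kappa(\zeta):=c_{n-1}(\zeta;\delta)\in A.
\]
Let $\ell(\zeta):=\sum_iV^i[c_i(\zeta;\mu)]\in W_n(A)$ be the value of $\Lambda(\zeta)$ at $y=0$.

\begin{lemma}\label{lem:functionals}
\begin{enumerate}
\item The map $\ell\colon M_{a-1}(k)\to W_{a-1}(k)$ is additive and commutes with $F$.
\item Let $\zeta\in M_{a-1}(k)$.
If there is $q\ge1$ with $[U^q]F^e\zeta=0$ for all $e$, then $\kappa(\zeta)=0$.
\item For every $\xi\in M_{b-1}(k)$, the element $F(\alpha+V\xi)\in M_b(k)$ satisfies $\kappa(F(\alpha+V\xi))\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon\E_C\to C[y]$ be the linear map that sends $(\mu U^j)^{-1}$ to $y^j$ for $j\ge0$, and all other basis elements to zero.
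The coefficient of $y^j$ in $\pi(f^{p^i-1}X^{-p^iv})$ is the coefficient of $X^{p^iv}$ in $U^j\mu f^{p^i-1}$.

(1) Let $i\le a-1$.
By Lemma~\ref{lem:powers}, the element $\pi(f^{p^i-1}X^{-p^iv})$ equals $y^{p^ij}$ if $X^v=\mu U^j$ with $j\ge0$, and is zero otherwise.
Thus, for $n\le a$ and $\zeta\in M_n(C)$, the ghost components of $\Lambda(\zeta)$ are the $\pi(\gh_i\zeta)$.
It follows that $\Lambda$ is additive and that $\Lambda F=F\Lambda$ on $M_a(C)$.
Reducing modulo $p$, we see that $\Lambda$ is additive and commutes with $F$ on $M_{a-1}(k)$.
Now set $y=0$.

(2) Put $n:=a-1$.
The hypothesis gives $U^{qp^{n-1}}\overline{\gh}(F^e\zeta)=0$.
So the polynomial $\pi(\overline{\gh}(F^e\zeta))\in(C/p^n)[y]$ has degree less than $qp^{n-1}$.
By the proof of (1), this polynomial is the last ghost component, modulo $p^n$, of any lift of $F^e\Lambda(\zeta)$.
Hence it equals
\[
\sum_{i,j}p^i\,\tilde c_{i,j}^{\;p^{e+n-1-i}}\,y^{jp^{e+n-1-i}},
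\]
where $\tilde c_{i,j}\in C$ lifts $c_i(\zeta;\mu U^j)$.
As $D_b-1$ is prime to $p$, only $(i,j)=(n-1,D_b-1)$ contributes to the coefficient of $y^{(D_b-1)p^e}$.
For large $e$ this coefficient vanishes, so $\kappa(\zeta)=0$.

(3) Since $p\nmid D_b-1$, Lemma~\ref{lem:powers} shows that $\delta^{-1}$ does not occur in $f^{p^i-1}X^{-p^iv}$ for $1\le i\le b-1$.
By \eqref{eq:ghost}, the coefficient of $\delta^{-1}$ in $\gh_{b-1}(\zeta)$ is therefore $p^{b-1}\kappa(\zeta)$ for all $\zeta\in M_b(C)$.
Choose $\tilde\xi\in M_b(C)$ mapping to $\xi$, and put $\zeta:=F(\alpha+V\tilde\xi)\in M_b(C)$.
Then
\[
\gh_{b-1}(\zeta)=\gh_b(\alpha)+p\gh_{b-1}(\tilde\xi).
\]
The second summand contributes $p^b\kappa(\tilde\xi)$ to the coefficient of $\delta^{-1}$.
By Lemma~\ref{lem:ghosts}~(4), the element $\kappa(\zeta)$ is a unit.
\end{proof}

Let $r\in\{1,p^a\}$, and grade $S_k$ by total degree modulo $r$.
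Our choice of degrees gives $\deg\mu\equiv1$, and all terms of $\phi$ and $\phi'$ have degree $0$.
Thus $f$ is homogeneous of degree $1$, and
\[
\deg(f/\mu)\equiv0,\qquad\deg(f/P)\equiv w:=p-1\pmod r.
\]
The $r$-th power of any element has degree $0$, so the localization $B=(S_k/f)_{(X)}$ inherits the grading $B=\bigoplus_{j\in\Z/r}B_j$.
We put $R:=B_0$. For $r=1$, this is the hypersurface $B$ itself.

\begin{lemma}\label{lem:ring}
The ring $R$ is a normal Cohen--Macaulay $\Q$-Gorenstein isolated singularity of index $r$, with residue field $k$.
Its module $H^i_n$ is identified with the set of $\zeta\in M_n(k)$ such that $\rho(\zeta)=0$ and
\begin{equation}\label{eq:degrees}
c_j(\zeta;X^v)=0\quad\text{unless}\quad\deg(fX^{-v})\equiv p^{i+j}w\pmod r.
\end{equation}
This identification is compatible with $F$, $V$ and restriction, and $\eta$ spans the socle of $H^0_1$.
\end{lemma}

\begin{proof}
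The top degree forms of the partial derivatives of $f\in S_k$ are the $X_j^{L-1}$.
So $f$ has finitely many critical points, and $B$ is an isolated singularity.
It is normal because $\dim B\ge2$.
For $r=1$, the rest is \eqref{eq:rho}.

Let $r=p^a$.
The ring $B$ is finite over its direct summand $R$.
Hence $R$ is normal, and the $B_j$ are maximal Cohen--Macaulay $R$-modules of rank one.
After inverting $X_l^r$, the module $B_j$ is free with basis $X_l^j$.
By flat descent, the punctured spectrum of $R$ is regular.
We also see that $X_1^{-j}B_j=R(j\Delta)$ for a Weil divisor $\Delta$ and all $j$.
For $0<j<r$, the module $B_j$ is not free, since a generator would be a non-unit of $B$ dividing every $X_l^j$.
So the class of $\Delta$ has order $r$.

Every non-zero element of $H^d_\m(B_w)$ has $\eta$ as a $B$-multiple, and hence as an $R$-multiple, since $\deg\eta\equiv w$.
Thus $B_w$ is a faithful maximal Cohen--Macaulay module of type one, that is, a canonical module \cite[Proposition~3.3.13]{BH}.
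We may take $K=w\Delta$, and the index is $r$ because $w$ is prime to $p$.

For a $\Z/r$-graded ring or ideal $I$, let $W_n(I)_u$ be the group of Witt vectors whose $j$-th entry has degree $p^ju$ for all $j$.
Put $u=p^iw$.
Multiplication by $[X_1^u]$ identifies $W_nR(p^iK)$ with $W_n(B)_u$, compatibly with $F$, $V$ and restriction.
The argument of the previous subsection applies to the \v Cech complexes of $W_n(fS_k)_u$ and $W_n(S_k)_u$.
They have cohomology only in top degree, and by uniqueness of expansions it embeds in $M_n(k)$ and $H^N_{(X)}(W_nS_k)$, respectively.
The first image is described by \eqref{eq:degrees}.
The long exact sequence now gives the assertion.
\end{proof}

\subsection{Computation of the heights}

\begin{theorem}[Theorem~\ref{intro:examples}]\label{thm:examples}
Let $R$ be as above.
Assume that $r=p^a$, or that the image of $\lambda$ in $k$ is not a $p$-th power, or that $a=b$.
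Then $\sht^e(R)=a$ for all $e\ge1$, and $\sht^{\reg}(R)=b$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1. Proof of $\sht^1(R)\ge a$ and $\sht^{\reg}(R)\ge b$.}
By Lemma~\ref{lem:ghosts}~(1), we have $F\gamma=\gamma$ in $M_{a-1}(k)$.

Let $c_{i,v}$ be the coefficients of $F\alpha\in M_{b-1}(C)$.
Since $\gh_i(F\alpha)=\gh_{i+1}(\alpha)$, they vanish for $i\le a-2$.
We claim that $p^ic_{i,v}\in p^{b-1}C$ whenever $X^v\ne\mu$.
We use induction on $i\le b-2$, and consider the terms with $j<i$ in \eqref{eq:ghost}.
Those attached to $\mu$ are $C$-multiples of $\gh_{i-j}(\gamma)=\mu^{-1}$, because $i-j\le b-a-1\le a-2$.
The others are divisible by $p^{b-1}$, by induction.
So the claim follows from Lemma~\ref{lem:ghosts}~(2).

In particular, these $c_{i,v}$ vanish modulo $p$.
Hence there are $c_i\in k$ with
\begin{equation}\label{eq:Falpha}
F^e\alpha=\sum_{i=a-1}^{b-2}V^i\bigl([c_i^{p^{e-1}}]\gamma\bigr)\quad\text{in }M_{b-1}(k)
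\end{equation}
for $e=1$.
The same formula follows for all $e\ge1$, since $\gamma$ occurs here in lengths at most $b-a\le a-1$.
If $b>a$, then $c_{a-1}=\varepsilon\lambda$ by Lemma~\ref{lem:ghosts}~(3).

As $[\mu]\gamma=0$, we obtain $[\mu]F^e\alpha=0$ in $M_{b-1}(k)$ for all $e\ge1$.
This implies $\rho(\alpha)=0$.
Indeed, otherwise $\rho(\alpha)=V^j\xi$ with $0\ne\Res\xi\in\E_k$, and $\mu^{p^j}F^e(\Res\xi)=0$ for all $e\ge1$.
This is impossible, since $F^e$ multiplies all exponents by $p^e$.

By Lemma~\ref{lem:ring}, we have $\alpha\in H^0_{b-1}$.
Using $\mu^r\in R^\circ$, we conclude that
\begin{equation}\label{eq:alphaT}
\alpha\in T^0_{b-1},\qquad\Res\alpha=\eta\ne0.
\end{equation}
Thus $\sht^{\reg}(R)\ge b$.
By \eqref{eq:Falpha}, we also have $F(\alpha|_{a-1})=0$, so $\sht^1(R)\ge a$.

\medskip
\noindent\textbf{Step 2. Proof of $\sht^\infty(R)\le a$ when $b>a$.}
Suppose that $R$ is not $a$-quasi-$F^e$-split.
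Then the kernel in \eqref{eq:kernel} contains $\eta$.
So there is $\xi\in H^1_{a-1}$ with $F^e(\alpha+V\xi)=0$ in $M_a(k)$.
Since $V$ is injective, \eqref{eq:Falpha} gives
\[
F^{e-1}\bigl(V^{a-2}([\varepsilon\lambda]\gamma)+F\xi\bigr)=0\quad\text{in }M_{a-1}(k).
\]
We apply $\ell$.
By Lemma~\ref{lem:functionals}~(1) and the injectivity of $F$ on $W_{a-1}(k)$, we get
\[
V^{a-2}[\varepsilon\lambda]=F(-\ell(\xi)).
\]
Hence the image of $\lambda$ lies in $k^p$, and our assumption forces $r=p^a$.
But then $p^{1+j}w\not\equiv0=\deg(f/\mu)\pmod r$ for $0\le j\le a-2$.
By \eqref{eq:degrees}, we have $\ell(\xi)=0$.
This contradicts $\varepsilon\lambda\ne0$ in $k$.

\medskip
\noindent\textbf{Step 3. Proof of $\sht^{\reg}(R)\le b$.}
We first show that $\kappa(T^i_n)=0$ for all $i$ and for $a-1\le n\le b-1$, by induction on $n$.
The monomial $U$ lies in $\m\cap R^\circ$ and $R$ is an isolated singularity, so a power of $U$ is a test element.
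The case $n=a-1$ thus follows from Lemma~\ref{lem:tight}~(2) and Lemma~\ref{lem:functionals}~(2).

Let $a\le n\le b-1$ and $\zeta\in T^i_n$.
By Steps 1 and 2, Lemma~\ref{lem:socle}~(3) applies with $h=a$ and $m=1$.
So either $\Res\zeta=0$, or $r$ divides $p^i-1$ and $\Res\zeta$ lies in the socle.
In the second case $r=1$ or $i=0$, so $H^i_n=H^0_n$.
By \eqref{eq:alphaT} and Lemma~\ref{lem:tight}~(1), in both cases
\[
\zeta=[c]\alpha+V\zeta'\qquad\text{with }c\in k\text{ and }\zeta'\in T^{i+1}_{n-1}.
\]
Reading off the expansion, we obtain $\kappa(\zeta)=\kappa(\zeta')=0$.

Now suppose that $J^0_b\ne0$.
Then some $\zeta\in T^0_b$ has $\Res\zeta=\eta$, so $\zeta=\alpha+V\xi$ with $\xi\in M_{b-1}(k)$.
Since $F\eta=0$, Lemma~\ref{lem:tight}~(1) gives $F\zeta=V\beta$ with $\beta\in T^2_{b-1}$.
Therefore $\kappa(F\zeta)=\kappa(\beta)=0$, which contradicts Lemma~\ref{lem:functionals}~(3).
Hence $\sht^{\reg}(R)=b$.

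Finally, if $a=b$, then $a\le\sht^e(R)\le\sht^{\reg}(R)=a$ for all $e$.
\end{proof}

The rings above have large dimension, but the same phenomenon occurs for surfaces.

\begin{example}\label{ex:E8}
Let $p=2$ and $\lambda\in k\setminus k^2$, and denote a lift of $\lambda$ to $C$ by the same letter.
Let $R:=(k[x,y,z]/f)_{(x,y,z)}$, where
\[
f=z^2+x^3+y^5+xy^2z+\lambda x^2.
\]
Over $k(\sqrt\lambda)$, the substitution $z\mapsto z+\sqrt\lambda\,x$ replaces $\lambda x^2$ by $\sqrt\lambda\,x^2y^2$.
So $R$ is geometrically a rational double point of type $E_8$.
Put $P=xyz$ and $\mu=xy^2z$.
In $\E_C$ we have
\[
\gh_1(\gamma)=\frac f{\mu^2}=\frac1\mu,\qquad
\gh_1(\alpha)=\frac f{P^2}=0,\qquad
\gh_2(\alpha)=\frac{f^3}{P^4}=\frac{6\lambda}\mu.
\]
Moreover, $\mu^2$ is the only term of $\mu f$ with even exponent of $z$.
Thus Lemma~\ref{lem:ghosts}~(1)--(3) and Lemma~\ref{lem:functionals}~(1) hold with $(a,b)=(2,3)$.
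These are the only properties of $f$ used in Steps 1 and 2 for $r=1$, apart from $\mu\in R^\circ$.
Together with Theorem~\ref{thm:isolated}, they give
\[
\sht^\infty(R)=2,\qquad\sht^{\reg}(R)=3.
\]
\end{example}

\begin{remark}\label{rmk:nonisolated}
In Example~\ref{ex:E8}, replace $f$ by the irreducible polynomial $z^2+xy^2z+\lambda x^2$, which is singular along the $y$-axis.
The same computation gives $\sht^\infty(R)=2$.
Since $f\in(x,z)^2$, all ghost components of $[x]F^e\alpha$ vanish.
As in Step 1, we get $\alpha\in T^0_n$ for all $n$, so $\sht^{\reg}(R)=\infty$.
Hence the term involving the punctured spectrum cannot be removed from Theorem~\ref{intro:general}~(1).
\end{remark}

\begin{remark}
The bound in Theorem~\ref{thm:general}~(1) is attained for $m=1$, every $h\ge2$ and $\nu\in\{1,h,\infty\}$, by Theorem~\ref{thm:examples}.
We do not know whether it is sharp when $m\ge2$ or when $1<\nu<h$.
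\end{remark}

\end{document}
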